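# Sharp or Reconstructed: Exact Results for the Boundary of the ν = 1 Quantum Hall Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the edge of a spin-polarized $\nu=1$ liquid in one Landau level, with interactions of arbitrary strength and without the Hartree-Fock approximation. We find that there are only two possibilities. Either the ground state is exactly the sharp Fermi sea, with $Z_F=1$, or it carries a second gapless branch in addition to the charge mode. A renormalized edge with a single branch, which Chamon and Wen left open, therefore does not occur. The second branch is generated by the momentum density, and we bound its energy by sum rules. We also show that the dipole moment of a reconstructed edge can never be locked against changes of the confining field. Finally, we give a sufficient condition for the sharp state to be the exact ground state. For Coulomb interactions and a linear background, it holds for all widths up to five magnetic lengths.

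## I. Introduction

The low-energy excitations of a quantum Hall liquid live at its boundary, and the bulk does not fix how many branches they form. At $\nu=1$ a steep confining potential fills every orbital up to a Fermi point, leaving one chiral branch with quasiparticle weight $Z_F=1$. Chamon and Wen [1] observed that this sharp state remains an eigenstate in the presence of interactions. Using Hartree-Fock theory and the diagonalization of small systems, they found that a softer potential splits off a strip of electrons and creates new branches. The corresponding instability of quantum dots was studied by MacDonald, Yang and Johnson [2].

Several other forms of the reconstructed edge have since been found. It may be a charge density wave [3,4] or, at small Zeeman energy, a spin texture [5]. The strip may also be a fractional liquid [6]. Yang described the transition as a condensation of edge bosons at finite momentum, and obtained the new branches from an effective field theory [7].

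These works identify the new branches within a trial state, an effective theory or a small system. Such methods cannot decide whether new branches *must* appear. Reference [1] considered the alternative, in which the occupation is smoothed to a $Z_F<1$ or Luttinger form while the edge keeps a single branch. It stated that this could not be ruled out for other interactions and potentials. To our knowledge the question has remained open. Trial states also cannot show that the sharp edge is stable, since they only bound the energy from above.

In this paper we treat the full interacting Hamiltonian, and our main result excludes the alternative. On an edge of length $L$, a single chiral branch has one low-lying state at momentum $2\pi/L$ above the ground state. We show that every ground state with finite dipole moment per unit length, other than the sharp one, has at least two. Their energies are $O(1/L)$ for screened interactions and $O(\ln L/L)$ for the Coulomb interaction. No assumption is made about the type of order in the reconstructed region.

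The method is the sum-rule argument of Feynman and of Girvin, MacDonald and Platzman [8], applied to the charge and momentum densities together. Haldane pointed out that the momentum of an edge measures its dipole moment, and that reconstruction can change it [9]. Here we show that this change forces a gapless mode.

In Section II we define the model and derive an operator identity. In Section III we use it to prove the stability of the sharp edge. Section IV states the main result and reduces it to two sum rules, which are estimated in Section V. In Section VI we study the dipole moment.

## II. The 1D Model and Consequences of the Pauli Principle

We use the Landau gauge on a cylinder of circumference $L\ge2\pi$, with $l_B=e^2/\epsilon l_B=1$, and write $\delta=2\pi/L$. The orbital of momentum $k\in\delta(\mathbb Z+\frac12)$ is centered at $y=k$. As in Ref. [1] the bulk extends to $k=-\infty$, and the sharp state $\Omega$ has all $k<0$ filled. We keep the particle number of $\Omega$ and consider states with finitely many particles and holes.

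Let $\eta_k=n_k$ for $k>0$ and $\eta_k=1-n_k$ for $k<0$. The momentum relative to $\Omega$ is $P=\sum_k|k|\eta_k$. Each momentum sector is finite dimensional, and $\Omega$ is the only state with $P=0$. Since $r$ pairs carry momentum at least $r^2\delta$,

$$\sum_k\eta_k\le2\sqrt{P/\delta}\le P+1/\delta. \tag{1}$$

The guiding-center density at wave vector $(p,s)$, with $p\in\delta\mathbb Z$ and $s$ real, is

$$\rho_p(s)=\sum_ke^{is(k+p/2)}:\!c_k^\dagger c_{k+p}\!:\,,\qquad\rho_p(s)^\dagger=\rho_{-p}(-s),$$

with normal ordering relative to $\Omega$. It lowers the momentum by $p$. At fixed particle number $\rho_0(0)=0$ and $|\rho_0(s)|\le|s|P$. For $q>0$ these operators obey the algebra of Ref. [8] with a Schwinger term:

$$[\rho_q(\sigma),\rho_p(s)]=2i\sin\frac{sq-\sigma p}{2}\,\rho_{p+q}(s+\sigma)+\mathbf 1_{p=-q}\,\chi(s+\sigma). \tag{2}$$

Here $\chi(s)=\sum_{-q<k<0}e^{is(k+q/2)}$ is real and even.

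Define $\mathcal N_p(s)=\rho_p^\dagger\rho_p$ for $p\ge0$ and $\mathcal N_p(s)=\rho_p\rho_p^\dagger$ for $p<0$. This operator is nonnegative, annihilates $\Omega$, and differs from $\rho_p^\dagger\rho_p$ by a constant. Up to a constant, the projected Hamiltonian is

$$H=\sum_k\varepsilon(k):\!n_k\!:+\,W[u],\qquad W[u]=\frac1{4\pi L}\sum_p\int ds\,u(p,s)\,\mathcal N_p(s). \tag{3}$$

In the lowest Landau level $u=v(\kappa)e^{-\kappa^2/2}$, where $\kappa=\sqrt{p^2+s^2}$ and $v$ is the Fourier transform of the interaction. The function $\varepsilon$ is the confining potential plus the Hartree potential of the filled sea, and we set $\varepsilon(0)=0$. All exchange and scattering terms are contained in $W$. Notice that $H\Omega=0$.

We assume that $u$ is real and even in each variable, and that for its partial derivatives of order $j=0,1,2$ at $\kappa\neq0$,

$$|\partial^ju|\le C\kappa^{-\gamma-j}e^{-\kappa},\qquad|\varepsilon'(k)|+(1+|k|)\,|\varepsilon''(k)|\le C. \tag{4}$$

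We allow two cases:

- $\gamma=0$ covers short-range and gate-screened interactions of either sign.
- $\gamma=1$ covers the Coulomb interaction. Here we also require $u\ge0$, with $u\ge c/\kappa$ near the origin.

Form factors for finite thickness or higher Landau levels are included. The constants need not be small. Below, $C$ and $c$ denote positive constants that depend only on these assumptions.

The Pauli principle relates the $\mathcal N_p(s)$ to one another. By Wick's theorem,

$$\mathcal N_p(s)=\sum_re^{isr}O(p,r)+\sum_{|k|>|p|}\eta_k,\qquad O(p,r)=\sum_k:\!c^\dagger_{k+p}c_kc^\dagger_{k+r}c_{k+r+p}\!:.$$

Only finitely many terms act in each momentum sector. Exchanging the two bilinears gives $O(p,r)=O(-p,-r)$, and exchanging the two creation operators gives $O(p,r)=-O(r,p)$. The quartic part of

$$B(t,s)=\tfrac12\sum_p\cos(pt)\,\mathcal N_p(s)$$

is therefore antisymmetric in $t$ and $s$, so that

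$$B(t,s)+B(s,t)=\frac12\sum_k\eta_k\sum_{|p|<|k|}(\cos pt+\cos ps). \tag{5}$$

This is an edge version of Haldane's self-duality of the guiding-center structure factor [10]. At $t=s=0$ it reduces to Kronig's identity $B(0,0)=P/\delta$. The right side of Eq. (5) is at most $2P/\delta$, and $-B(s,0)\le B(0,0)$. Hence, for every $s$,

$$\sum_p\mathcal N_p(s)=2B(0,s)\le6P/\delta. \tag{6}$$

In a normalized ground state of momentum $P$ it follows that

$$\frac1L\sum_p\int ds\,\kappa^{-\gamma}e^{-\kappa/2}\langle\mathcal N_p(s)\rangle\le CP. \tag{7}$$

For $\gamma=0$, and for $\gamma=1$ away from the origin, this is immediate from Eq. (6). For $\gamma=1$ near the origin the weight is at most $Cu$. That region contributes at most $C\langle W\rangle$, and $\langle W\rangle\le CP$ because $\langle H\rangle\le0$ and $|\varepsilon(k)|\le C|k|$.

## III. Stability of the Sharp Edge

If $u\ge0$ then $W\ge0$, and $\Omega$ is the ground state whenever $\varepsilon(k)$ has the sign of $k$. This criterion ignores the help that the sharp edge receives from exchange. We can recover part of that help by adding an interaction that polarized fermions do not feel. Positivity and self-duality have been combined in a similar way to bound bulk energies [11].

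Let $\hat g(t,s)=\hat g(s,t)$ be smooth, rapidly decaying and even in each variable, and set

$$g(p,s)=\int dt\,\hat g(t,s)\cos pt,\qquad X(p)=-\frac1{4\pi^2}\int ds\,g(0,s)\cos ps.$$

Integrating Eq. (5) against $\hat g$ shows that $W[g]$ is a one-body operator. This gives the exact decomposition

$$H=W[u+g]+\sum_ke_k\eta_k,\qquad e_k=\operatorname{sgn}(k)\,\varepsilon(k)+\frac\delta2\sum_{|p|<|k|}X(p). \tag{8}$$

Therefore, *if $u+g\ge0$ and every $e_k$ is positive, the sharp state is the unique ground state.*

Let us apply this to the model of Ref. [1]. There $v=2\pi/\kappa$, and the background charge falls linearly to zero over a width $w=2a$. The potential can be written as

$$\pi\varepsilon(k)=\mathbb E\,[\varphi(k-Y)-\varphi(k-U-Z)],\qquad\varphi(x)=x\ln|x|-x.$$

The independent variables $Y$ and $Z$ are centered Gaussians of variances $1$ and $\frac12$, and $U$ is uniform on $[-a,a]$. We will show that *the sharp state is the unique ground state for all $w\le5$, once $L$ exceeds a fixed length.*

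Choose

$$g=2\pi e^{-\kappa^2/2}\left[-0.49+0.02(\kappa^4-4\kappa^2)\right].$$

Under the Fourier transform in $p$, the polynomial $\kappa^4-4\kappa^2$ becomes $(t^2-s^2)^2-2t^2-2s^2-1$, so $\hat g$ is symmetric. Convexity in $\kappa^2$ gives $1/\kappa\ge\frac34-\kappa^2/16$. Thus $u+g$ is at least a positive factor times $0.26-0.1425\kappa^2+0.02\kappa^4$, which has negative discriminant. This proves $u+g\ge0$. We also find

$$\pi X(k)=\sqrt{\pi/2}\;e^{-k^2/2}\,(0.51+0.04k^2-0.02k^4).$$

It remains to compare $h(k)=-\pi\varepsilon(k)$, for $k>0$, with

$$\Phi(k)=\pi\int_0^kX=\sqrt{\frac\pi2}\left[0.49\int_0^ke^{-t^2/2}dt+0.02(k^3+k)e^{-k^2/2}\right].$$

The function $\partial_y[\varphi(x+y)+\varphi(x-y)]=\ln|(x+y)/(x-y)|$ is odd in $x$ and positive for $x,y>0$. Gaussian smoothing in $x$ preserves this property. Hence $h(k)$ increases with $w$, and it suffices to take $a=2.5$.

Consider first $k\le\sqrt2$. We have

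$$\mathbb E\ln|x-U|=\ln a-1+\tfrac12\big[(1+\tau)\ln|1+\tau|+(1-\tau)\ln|1-\tau|\big],\qquad\tau=x/a.$$

The last term is at most $\tau^2$, by its power series for $|\tau|\le1$ and by Jensen's inequality for $|\tau|\ge1$. Also,

$$\mathbb E\ln|k-Y|=\mathbb E\ln|Y|+\int_0^\infty(1-\cos ks)\,e^{-s^2/2}\frac{ds}s\ge-0.6352+\frac{k^2}2-\frac{k^4}{12}.$$

These give $h'\le0.632-0.34k^2+k^4/12$. On the other hand $\Phi'\ge0.639\,e^{-k^2/2}$ in this range. We expand the exponential to third order, which gives a lower bound, and integrate:

$$(\Phi-h)/k\ge0.007+0.0065k^2-0.00073k^4-0.00191k^6.$$

The right side is concave in $k^2$ and exceeds $0.001$ at $k^2=0$ and $k^2=2$, hence also in between.

For $k\ge\sqrt2$ we have $\Phi\ge0.49\,(\pi/2)\operatorname{erf}(1)>0.648$. To bound $h$, write

$$h(k)=\int_0^\infty r(s)\sin ks\,ds,\qquad r(s)=\frac1{s^2}\left[e^{-s^2/2}-e^{-s^2/4}\,\frac{\sin as}{as}\right].$$

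The inequality $|\sin x|\le(2-\cos2x)/2\sqrt2$ gives

$$2\sqrt2\,h(k)\le2R(0)-R(2k)+6\int_0^\infty r_-\,ds,$$

where $r_-$ is the negative part of $r$ and

$$R(y)=\int_0^\infty r(s)\cos ys\,ds=\frac\pi2\,\mathbb E\big[\,|y-U-Z|-|y-Y|\,\big].$$

We bound the three terms in turn.

1. Since $\mathbb E|x-U|\le(a^2+x^2)/2a$, we have $R(0)\le\frac\pi2(1.35-\sqrt{2/\pi})<0.868$.
2. Write $Y=Z+Z'$, with $Z'$ an independent copy of $Z$. For a symmetric variable $V$, $\mathbb E|x-V|=|x|+\int_{|x|}^\infty\Pr(|V|>t)\,dt$. By convexity, $\Pr(|Z'|>t)=\operatorname{erfc}t\le1-t/a+\operatorname{erfc}a$ on $[0,a]$. Hence $R(y)\ge-\frac\pi2\left(a\operatorname{erfc}a+\int_a^\infty\operatorname{erfc}\right)>-0.002$.
3. Since $\sin x/x\le e^{-x^2/6}$ on $[0,2\pi]$, $r$ is nonnegative for $s\le s_0=2\pi/a$. Hence $\int r_-\le e^{-s_0^2/4}/(2as_0^2)<0.0066$.

Together these give $h<0.63$. We have thus shown $\Phi-h\ge c\min(k,1)$ for all $k>0$. The sum in Eq. (8) is the midpoint rule for $\Phi(|k|)/\pi$, with error $O(\delta^2\min(|k|,1))$. All $e_k$ are therefore positive for large $L$, as claimed.

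The Hamiltonian decreases with $w$ as an operator, so the sharp phase ends at a single width. Karlhede and Lejnell found numerically a one-pair state of negative energy beyond $w=7.29$ [4], and this is a variational bound. The exact threshold of the polarized model thus lies between $5$ and about $7.3$.

## IV. The Edge Modes After the Transition

We now return to general $u$ and $\varepsilon$. Let $\Psi$ be a normalized ground state, with energy $E$ and momentum $P>0$. Its guiding-center dipole moment per unit length is $\mu=P/L$. We define a width $\xi$ and a logarithmic factor $\ell$ by

$$\xi^2=\min\Big\{P^2,\ \frac1P\sum_k(1+k^4)\langle\eta_k\rangle\Big\},\qquad\ell(q)=\big[\ln(e/q)\big]^\gamma.$$

Our main result is the following. *For every multiple $q$ of $\delta$ with $0<q\le1$, the sector of momentum $P+q$ contains two orthogonal eigenstates with excitation energies at most*

$$\omega(q)=C\,q\,\ell(q)\,\big(1+\mu+q^2\xi^2\big). \tag{9}$$

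To obtain it, consider the Fourier components of the charge and momentum densities,

$$J=\rho_q(0)=\sum_kc_k^\dagger c_{k+q},\qquad T=-i\rho_q'(0)=\sum_k(k+q/2)\,c_k^\dagger c_{k+q},$$

where a prime denotes $\partial_s$. From Eq. (2) and $\rho_0(0)=0$,

$$[J,J^\dagger]=\frac q\delta,\qquad[J,T^\dagger]=0,\qquad[T,T^\dagger]=\Gamma\equiv2qP+\frac{q(q^2-\delta^2)}{12\delta}. \tag{10}$$

Here the sharp state differs from all the others. In $\Omega$ the last commutator is of order $q^3L$, and it vanishes at $q=\delta$. For $\mu>0$ it is of order $qL$, just like the first. The momentum density then acts as a second oscillator, independent of the charge.

For $A=J$ or $T$, let $F_A=\langle[A,[H,A^\dagger]]\rangle$. In a ground state,

$$F_A=\langle A(H-E)A^\dagger\rangle+\langle A^\dagger(H-E)A\rangle\ge\langle A(H-E)A^\dagger\rangle.$$

We will show in Section V that

$$F_J\le Cq\,\big(\ell(q)+\mu\big)\,\frac q\delta,\qquad F_T\le Cq\,\ell(q)\,\big(1+q^2\xi^2\big)\,\Gamma. \tag{11}$$

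Take any $|\alpha|^2+|\beta|^2=1$, and form

$$\Psi_{\alpha\beta}=\big(\alpha\sqrt{\delta/q}\;J^\dagger+\beta\,T^\dagger/\sqrt\Gamma\big)\Psi.$$

Equation (10) gives $\|\Psi_{\alpha\beta}\|^2\ge1$, so these vectors span a two-dimensional space. The Cauchy-Schwarz inequality and Eq. (11) give

$$\langle\Psi_{\alpha\beta}|H-E|\Psi_{\alpha\beta}\rangle\le F_J\,\delta/q+F_T/\Gamma\le\omega(q). \tag{12}$$

The min-max principle now yields the two eigenstates.

At $q=\delta$ we may use $\xi\le P$, and we find

$$\omega(2\pi/L)\le C\,(1+\mu)^2\,\frac{(\ln L)^\gamma}L. \tag{13}$$

A single chiral branch has just one state at this momentum whose energy vanishes in this way. *No ground state with $P>0$ and bounded $\mu$ can therefore be a single-branch edge.* This excludes the single-branch interpretation of both the $Z_F<1$ and the Luttinger distributions considered in Ref. [1].

Boundedness of $\mu$ is automatic for a repulsive interaction in a confining potential. If $u\ge0$ and $\operatorname{sgn}(k)\varepsilon(k)\ge c|k|-C$, Eq. (1) gives $H\ge cP-2C\sqrt{P/\delta}$. A ground state then exists, and $\mu$ is bounded independently of $L$. For the linear background of Section III this can be arranged by adding a distant wall.

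The result also survives on an infinitely long edge. Suppose that $\mu$ tends to a positive limit and that $L^{-1}\sum_k(1+k^4)\langle\eta_k\rangle$ stays bounded. Then $\xi$ is bounded and $\omega(q)=O(q\,\ell(q))$, uniformly in $L$. By Eq. (12), every $\Psi_{\alpha\beta}$ has spectral weight at least $\frac12$ below $2\omega(q)$. The $2\times2$ spectral function of charge and momentum, integrated up to this energy, is therefore at least

$$\tfrac12\,qL\,\operatorname{diag}(1/2\pi,\;2\mu).$$

It has rank two at order $qL$, whereas one branch can supply only rank one.

Both branches found here move downstream. The number two cannot be raised in general, since the state with three Fermi points of Ref. [1] has exactly two downstream branches.

An upstream branch follows under one further assumption, which we do not derive: that the low-energy theory is a multicomponent Luttinger liquid. In such a theory the number of downstream branches minus the number of upstream ones is fixed by the thermal Hall conductance of the bulk [12], and here it equals one. Every departure from the sharp state then creates at least one counterpropagating pair.

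## V. Sum Rules for the Charge and Momentum Densities

We now prove Eq. (11). Write $S=\sin(qs/2)$, $\bar S=\cos(qs/2)$ and $D=2S\,\partial_s$. Equation (2) gives

$$
\begin{aligned}
[J,\rho_p]&=2iS\rho_{p+q}+\mathbf 1_{p=-q}\,\chi,&[J^\dagger,\rho_p]&=-2iS\rho_{p-q}-\mathbf 1_{p=q}\,\chi,\\
[T,\rho_p]&=(D-p\bar S)\rho_{p+q}-i\mathbf 1_{p=-q}\,\chi',&[T^\dagger,\rho_p]&=-(D+p\bar S)\rho_{p-q}+i\mathbf 1_{p=q}\,\chi'.
\end{aligned}
$$

In any state $\Psi$, the contribution of a term $\rho^\dagger\rho$ to $F_A$ has real part

$$\|[A,\rho]\Psi\|^2+\|[A^\dagger,\rho]\Psi\|^2-\operatorname{Re}\big\langle\rho\Psi,\big([A,[A^\dagger,\rho]]+[A^\dagger,[A,\rho]]\big)\Psi\big\rangle.$$

Acting on $\rho_p$, the sum of the two nested commutators is

$$8S^2\rho_p-4i\mathbf 1_{p=0}\,S\chi\qquad\text{for }A=J,$$

$$-2\big(D^2+q\bar SD-q^2S^2-p^2\bar S^2\big)\rho_p+2i\mathbf 1_{p=0}\,D\chi'\qquad\text{for }A=T.$$

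Define

$$N_p=\|\rho_p\Psi\|^2,\qquad K_p=\|\rho_p'\Psi\|^2,\qquad m(s)=\operatorname{Im}\langle\rho_0(s)\rangle.$$

We also write $u_p=u(p,s)$, $\Delta f=f(p+q)+f(p-q)-2f(p)$ and $\nabla f=f(p+q)-f(p-q)$.

We use $2\operatorname{Re}\langle\rho_p\Psi,D^2\rho_p\Psi\rangle=D^2N_p-8S^2K_p$, shift the sums over $p$, and integrate by parts in $s$. There is no boundary term at the Coulomb singularity, because $N_0(s)=O(s^2)$. The interaction parts of the two sum rules are then

$$F_J^W=\frac1{4\pi L}\int ds\,\Big\{\sum_p4S^2(\Delta u)N_p+2u_q\chi^2+4S\chi m\,(u_0-2u_q)\Big\}, \tag{14}$$

$$F_T^W=\frac1{4\pi L}\int ds\,\Big\{\sum_p\big[4S^2(\Delta u)K_p+\Lambda N_p\big]+2u_q\chi'\big[\chi'-2(D+q\bar S)m\big]-2u_0\,m\,D\chi'\Big\}. \tag{15}$$

With $D^*f=-\partial_s(2Sf)$, the weight in Eq. (15) is

$$\Lambda=D^{*2}u+D^*\big\{\bar S\,[\nabla(pu)+qu]\big\}+\bar S^2\Delta(p^2u)-2q^2S^2u.$$

Conservation of charge and momentum has made both weights small:

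$$|\Lambda|\le Cq^2\kappa^{-\gamma}e^{-\kappa/2},\qquad S^2|\Delta u|\le Cq^4(q+\kappa)^{-\gamma}e^{-\kappa/2}. \tag{16}$$

To see this, note that $|S|\le q|s|/2$, so each $D^*$ costs a factor $q$ times at most one derivative $s\partial_s$. For $\kappa\ge2q$, Taylor's theorem and Eq. (4) give a factor $q$ for $\nabla$ and $q^2$ for $\Delta$. For $\kappa<2q$ no cancellation is needed. At the three points $p$ and $p\pm q$, Eq. (4) bounds $|s^2u|$ and $|p^2u|$ by $Cq^{2-\gamma}$, and it bounds $|pu|$ and $|s\partial_s(pu)|$ by $Cq^{1-\gamma}$.

The one-body part of $F_A$ is a constant plus $\sum_ka_k\langle:\!n_k\!:\rangle$. Here

$$a_k=\Delta\varepsilon\quad\text{for }J,\qquad a_k=(k^2+q^2/4)\,\Delta\varepsilon+qk\,\nabla\varepsilon\quad\text{for }T.$$

By Eq. (4) these are bounded by $Cq^2$ and $C(q^2|k|+q^4)$, respectively.

It is convenient to subtract the value of $F_A$ in $\Omega$, which is $F_A(\Omega)=\langle\psi|H|\psi\rangle$ with $\psi=A^\dagger\Omega$. The state $\psi$ contains one pair, of momentum $q$. For $0<p<q$ the operator $\rho_p$ moves either the particle or the hole, so $\|\rho_p\psi\|\le2\|\psi\|$. In addition,

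$$\|\rho_0\psi\|\le q|s|\,\|\psi\|,\qquad\|\rho_q\psi\|^2\le(q/\delta)\|\psi\|^2,\qquad\rho_p\psi=0\ \ (p>q).$$

Since $\int ds\,|u(p,s)|\le C\ell(p)$ and $\delta\sum_{0<p\le q}\ell(p)\le2q\,\ell(q)$, we obtain

$$|F_A(\Omega)|\le Cq\,\ell(q)\,\|A^\dagger\Omega\|^2\le Cq\,\ell(q)\,\langle[A,A^\dagger]\rangle. \tag{17}$$

In the difference $F_A-F_A(\Omega)$ the terms $\chi^2$ and $\chi'^2$ cancel, and $N_p$ is replaced by $\langle\mathcal N_p\rangle$. For $p\ge0$, $K_p$ vanishes in $\Omega$. For $p<0$, the commutator $[\rho'_{|p|},\rho'^\dagger_{|p|}]=2|p|P+\text{const}$ shows that $K_p(s)$ is replaced by $K_{|p|}(-s)+2|p|P$.

The terms with $\langle\mathcal N_p\rangle$ are controlled by Eqs. (7) and (16). The terms linear in $m$ are controlled by

$$|m|\le|s|P,\qquad|m'|\le P,\qquad|\chi^{(j)}|\le q^{j+1}/\delta.$$

They contribute at most $Cq^2P$ to either sum rule, as does the term $2|p|P$. For the remaining terms we will show that, for all $s$,

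$$\sum_{p\ge0}e^{-p/4}K_p(s)\le CLP\xi^2. \tag{18}$$

There are two bounds to check, one for each entry in the definition of $\xi$.

For the first, regard $(\rho_p(s)\Psi)_{p\ge0}$ as one vector-valued trigonometric polynomial in $s$. Its frequencies lie in $[-P,P]$, since no particle or hole has $|k|>P$. Its squared norm is at most $6P/\delta$, by Eq. (6). Bernstein's inequality states that for such a polynomial $\sup\|f'\|\le P\sup\|f\|$. This gives Eq. (18) with $P^2$ in place of $\xi^2$.

For the second, divide the $k$ axis into windows $I_b=[b,b+1)$ with integer $b$, and let $\sigma_b=\sum_{k\in I_b}\langle\eta_k\rangle$. Take the part of $\rho_p'$, $p>0$, that moves an electron from $k'\in I_b$ to $k\in I_{b-j}$, with $j\ge0$. Its coefficient $\frac i2(k+k')e^{is(k+k')/2}$ is a sum of two products $f_1(k)f_2(k')$. For each product, this part is the $p$th Fourier coefficient in $x$ of

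$$\Big(\sum_kf_1(k)e^{-ikx}c_k^\dagger\Big)\Big(\sum_{k'}f_2(k')e^{ik'x}c_{k'}\Big).$$

If $b\ge0$, the first factor has operator norm $\|f_1\|_2$. Parseval's identity then bounds the sum over $p$ of the squared norms on $\Psi$ by $\|f_1\|_2^2\sum|f_2|^2\langle n_{k'}\rangle$. If $b<0$ we reverse the two factors, which affects only the sign and the coefficient at $p=0$, and count holes instead. In both cases the sum is at most

$$CL\,(1+|b|+j)^2\,(\sigma_b+\sigma_{b-j}).$$

Only $p>j-1$ contributes. The triangle and Cauchy-Schwarz inequalities therefore give

$$\Big(\sum_{p>0}e^{-p/4}K_p\Big)^{1/2}\le C\sqrt L\sum_{j\ge0}e^{-j/8}\sum_b(1+|b|+j)\sqrt{\sigma_b}\le C\Big(L\sum_k(1+k^4)\langle\eta_k\rangle\Big)^{1/2}.$$

The term $p=0$ obeys the same bound, since $\sqrt{K_0}\le\sum_k|k|\langle\eta_k\rangle^{1/2}$. This proves Eq. (18).

We now collect the estimates, using $e^{-\kappa/2}\le e^{-(|p|+|s|)/4}$ and $\int ds\,e^{-|s|/4}(q+|s|)^{-\gamma}\le C\ell(q)$:

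$$
\begin{aligned}
F_J-F_J(\Omega)&\le Cq^2\Big(P+\sum_k\langle\eta_k\rangle\Big),\\
F_T-F_T(\Omega)&\le C\Big(q^2P+q^4\ell(q)P\xi^2+q^4\sum_k\langle\eta_k\rangle\Big).
\end{aligned}
$$

With Eqs. (1) and (17), the first line gives the bound on $F_J$ in Eq. (11).

In the second line we use $\Gamma\ge2qP$, and it remains to show $q^4\sum_k\langle\eta_k\rangle\le Cq\Gamma$. For $q=\delta$ this follows from $\sum_k\eta_k\le2P/\delta$. For $q\ge2\delta$ it follows from Eq. (1) and $\Gamma\ge q^3/16\delta$. Equation (11), and with it Eq. (9), is now established.

## VI. The Dipole Moment of the Reconstructed Edge

Park and Haldane proposed that an unreconstructed edge has an intrinsic dipole moment, fixed by the guiding-center Hall viscosity [13]. At $\nu=1$ this value is $\mu=0$. Perković *et al.* recently stressed that a dipole is protected only if the energy has a cusp as a function of it, and they found numerically that several fractional edges have no such cusp [14]. For $\nu=1$ we can show that no nonzero value is ever protected.

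A uniform confining field adds $\lambda P$ to $H$. Let $e(\lambda)$ be the lower limit, as $L\to\infty$, of the ground state energy per unit length of $H+\lambda P$. Take ground states of $H$ along a sequence of lengths for which $E/L\to e(0)$ and $P/L\to\mu$, with $0<\mu<\infty$. We claim that

$$e(\lambda)\le e(0)+\mu\lambda-c\,\mu\lambda^2,\qquad0\le\lambda\le1. \tag{19}$$

Place each state on a cylinder of circumference $Le^{-\tau}$, keeping its amplitudes in the occupation basis. This is an area-preserving squeeze. The dipole moment per unit length is multiplied by $e^{2\tau}$, and the energy per unit length becomes

$$f_L(\tau)=\frac{e^\tau}L\Big\langle\sum_k\varepsilon(ke^\tau):\!n_k\!:+\,W\big[u(pe^\tau,se^{-\tau})\big]\Big\rangle.$$

Equations (4) and (7) bound $|f_L'|$ and $|f_L''|$ by $CP/L$ for $|\tau|\le\frac12$.

By the definition of $e(0)$, we have $\liminf f_L(\tau)\ge e(0)=\lim f_L(0)$ for both signs of $\tau$. Taylor's theorem then forces $f_L'(0)\to0$. Using the squeezed states as trial states,

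$$e(\lambda)\le e(0)+C\mu\tau^2+\lambda\mu e^{2\tau}.$$

For $\tau\le0$ we have $e^{2\tau}\le1+2\tau+2\tau^2$, and the choice $\tau=-\lambda/(C+2)$ gives Eq. (19).

A finite fraction of the momentum can thus be removed at a cost that is only quadratic in that fraction, and the energy has no cusp. Let $\mu(\lambda)$ be the limiting dipole moment of ground states that realize $e(\lambda)$, with $0<\lambda\le1$. The variational principle gives $e(0)\le e(\lambda)-\lambda\mu(\lambda)$, and so

$$\mu(\lambda)\le\mu\,(1-c\lambda).$$

A reconstructed edge therefore yields to an arbitrarily small increase of the confining field. A sharp ground state, in contrast, remains the ground state for every $\lambda>0$.

## VII. Conclusion

We have shown that a polarized $\nu=1$ edge in one Landau level cannot pass from sharp to smooth by renormalizing its single branch. Any ground state other than the $Z_F=1$ Fermi sea, provided its dipole moment per unit length is finite, has a second gapless branch generated by the momentum density. If that dipole moment is nonzero, it is not protected. These statements hold for all interactions and potentials that satisfy the conditions of Section II, at any coupling. They apply equally to stripes, charge density waves and fractional side strips. For the Coulomb model of Chamon and Wen we also proved that the sharp state is the exact ground state up to $w=5\,l_B$.

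The argument uses translation invariance, full spin polarization and the absence of Landau level mixing. It does not determine the order of the transition, its exact location, or the singularities of $\langle n_k\rangle$. The upstream partner of the new branch was inferred from the thermal Hall conductance, and a direct microscopic proof of its existence remains open.

## References

[1] C. de C. Chamon and X. G. Wen, Phys. Rev. B **49**, 8227 (1994).

[2] A. H. MacDonald, S. R. E. Yang and M. D. Johnson, Aust. J. Phys. **46**, 345 (1993).

[3] M. Franco and L. Brey, Phys. Rev. B **56**, 10383 (1997).

[4] A. Karlhede and K. Lejnell, arXiv:cond-mat/9709339.

[5] A. Karlhede, S. A. Kivelson, K. Lejnell and S. L. Sondhi, Phys. Rev. Lett. **77**, 2061 (1996).

[6] U. Khanna, M. Goldstein and Y. Gefen, Phys. Rev. B **103**, L121302 (2021).

[7] K. Yang, Phys. Rev. Lett. **91**, 036802 (2003).

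[8] R. P. Feynman, Phys. Rev. **94**, 262 (1954); S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[9] F. D. M. Haldane, arXiv:0906.1854.

[10] F. D. M. Haldane, arXiv:1112.0990.

[11] Q. Gao *et al.*, arXiv:2409.10619; Q. Gao and T. Wang, arXiv:2610.21317.

[12] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **55**, 15832 (1997).

[13] Y. Park and F. D. M. Haldane, Phys. Rev. B **90**, 045123 (2014).

[14] D. Perković, K. Vasiliou, S. A. Parameswaran and S. H. Simon, arXiv:2605.06801.
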